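# A short proof of Kelly's comparison of cdh and ldh cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kelly proved that cdh and ldh cohomology agree for $\mathbb Z_{(l)}$-linear presheaves with traces that are invariant under universal homeomorphisms and satisfy two conditions, (G1) and (G2), on henselian valuation rings. We give a short proof by writing down one resolution that is acyclic for both topologies. The proof also shows that (G2) is unnecessary, and that the base may have any dimension and mixed characteristic.

## 1. Statement and background

Let $S$ be a separated noetherian scheme and $\mathrm{Sch}_S$ the category of separated $S$-schemes of finite type. Let $l$ be a prime and $\Lambda=\mathbb Z_{(l)}$. We write *fps* for "finite locally free and surjective" and *hvr* for "henselian valuation ring over $S$".

A family of maps is *completely decomposed* if every point of the target has a preimage with the same residue field. The *cdh topology* is generated by the finite completely decomposed families of étale maps and those of proper maps. The *ldh topology* is generated by these together with the fps maps of degree prime to $l$. By a *cover* we mean a finite composite of generating families. Covers form a pretopology.

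As in [K19], presheaves on $\mathrm{Sch}_S$ are additive: they take finite disjoint unions to direct sums. Ours take values in $\Lambda$-modules. A *presheaf with traces* is a presheaf $F$ with a map $\mathrm{Tr}_f:F(Y)\to F(X)$ for each fps map $f:Y\to X$, such that:

- **(Add)** $\mathrm{Tr}_{f\sqcup f'}=\mathrm{Tr}_f\oplus \mathrm{Tr}_{f'}$.
- **(Fon)** $\mathrm{Tr}_{fg}=\mathrm{Tr}_f\mathrm{Tr}_g$.
- **(CdB)** Traces commute with arbitrary base change.
- **(Deg)** $\mathrm{Tr}_f f^*=d$ if $f$ has constant degree $d$.

For a ring $A$ over $S$, put $F(A)=\varinjlim F(X)$, the colimit over factorisations $\operatorname{Spec}A\to X\to S$ with $X\in \mathrm{Sch}_S$. We prove the following.

**Theorem.** *Suppose that $l$ is invertible on $S$. Let $F$ be a presheaf with traces such that*

- **(N)** *$F(X)\to F(X_{\rm red})$ is injective for all $X\in\mathrm{Sch}_S$;*
- **(G1)** *$F(V)\to F(\operatorname{Frac}V)$ is injective for every hvr $V$ of finite rank.*

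*Then for all $X\in \mathrm{Sch}_S$ and $n\ge0$, the canonical map*
$$H^n_{\rm cdh}(X,F_{\rm cdh})\longrightarrow H^n_{l\rm dh}(X,F_{l\rm dh})$$
*is an isomorphism. Moreover, these groups form presheaves with traces.*

### Previous results

The main theorem of Kelly's paper [K19] is this isomorphism for $X=S$, assuming (G1) and the following:

- $S$ is finite-dimensional and of characteristic $p>0$, with $p\ne l$;
- $F$ is invariant under universal homeomorphisms;
- **(G2)** $F(V)\to F(V/\mathfrak p)$ is surjective for every finite rank hvr $V$ and every prime $\mathfrak p$.

Since $X_{\rm red}\to X$ is a universal homeomorphism, the Theorem contains that result.

Earlier, Kelly proved the comparison for cdh sheaves with transfers [K12, Thm. 3.4.17], and deduced it for presheaves with traces under more elaborate hypotheses ([K12, Ch. 3], [K17, Cor. 2.5.4]). The proof in [K19] was written to simplify this, and is the simplest I know of. It uses:

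- Raynaud–Gruson flattening;
- a theory of pseudo-normalisations;
- a construction of traces on $F_{l\rm dh}$ that builds on [K12];
- ldh cohomology of non-noetherian schemes;
- a double induction involving a blow-up sequence and a Čech spectral sequence.

### What is new

The proof below uses none of these tools and no result of [K12], [K17] or [K19]. Let $c_V(X)$ be the module of zero-cycles on the generic fibre of $X_V$ whose closure is finite over $V$. Taking traces along such cycles gives a map
$$F\longrightarrow E(F)=\prod_V \operatorname{Hom}_\Lambda\bigl(c_V(-),F(V)\bigr)$$
that is cdh-locally injective. An explicit homotopy shows that $E(F)$ is acyclic for both topologies. Repeating the construction on the cokernel produces one complex that computes both cohomologies.

Several ideas are borrowed. Godement resolutions are known to carry transfers in the étale and Nisnevich settings ([MVW, Lecture 6], [BV, §4]). The homotopy in Lemma 3 is that of [Vo, Prop. 3.1.3], divided by a degree; compare [K12, §3.4]. Lemma 2 is an elementary case of the specialisation of cycles in [SV, §3.2]. Lemma 1 plays the role of property (Tr) in [K19]. Testing on hvrs is also the starting point of [K19].

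## 2. Preliminaries

We use the following standard facts.

**(A) Points** [GK, Thms. 2.3, 2.6]. If $s\in F(X)$ pulls back to zero along every $S$-morphism $\operatorname{Spec}W\to X$ with $W$ an hvr, then $s$ is zero cdh-locally.

**(B) Cartan's criterion** [St, Tag 03F9]. If the augmented Čech complex of an abelian presheaf is exact for every cover in a pretopology, then the presheaf is a sheaf and has no higher cohomology on any object.

**(C) Valuation rings.** A finitely generated torsion-free module over a valuation ring is free. The integral closure of an hvr in a finite extension of its fraction field is a valuation ring [EP, §§3.1, 4.1]. The henselisation of a valuation ring is a valuation ring with the same value group [St, Tag 0ASK]. A valuation ring of $\operatorname{Frac}A$ dominating a noetherian local domain $A$ has rank at most $\dim A$ [Ab, Thm. 1].

**(D) Finite images.** The scheme-theoretic image of a finite $T$-scheme in a separated $T$-scheme of finite type is finite over $T$. Indeed, it is proper with finite fibres [St, Tag 02LS].

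### Test rings

Let $X$ run through representatives of the isomorphism classes in $\mathrm{Sch}_S$. Let $\mathcal V$ be the set of henselisations of valuation rings of residue fields $k(x)$, $x\in X$, that have a centre on $X$. By (C), these are hvrs of finite rank.

Every map $\operatorname{Spec}W\to X$ from an hvr factors through a member of $\mathcal V$: take the henselisation of $W\cap k(x)$, where $x$ is the image of the generic point. Hence **in (A) it suffices to test on $\mathcal V$.**

### Traces over rings not of finite type

Every ring $A$ on which we evaluate $F$ lies over an affine open $\operatorname{Spec}R\subset S$. Write $A=\varinjlim A_i$ as a filtered colimit of finitely generated $R$-algebras. Then $F(A)=\varinjlim F(A_i)$.

An fps $A$-algebra $B$ has an fps model $B_i$ over some $A_i$, and any two models become isomorphic at a later stage [EGA, §8, 11.2.6]. By (CdB), the traces $F(B_i\otimes_{A_i}A_j)\to F(A_j)$ are compatible. Their colimit defines $\mathrm{Tr}_{B/A}$. Each trace axiom concerns a finite diagram, which descends to some stage, so the axioms persist. So does (N), because $A_{\rm red}=\varinjlim (A_i)_{\rm red}$.

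### Traces of disjoint unions

For fps maps $Z_1,Z_2\to T$ we have
$$\mathrm{Tr}_{Z_1\sqcup Z_2/T}(s_1,s_2)=\mathrm{Tr}_{Z_1/T}(s_1)+\mathrm{Tr}_{Z_2/T}(s_2).\tag{1}$$
By (Add) and (Fon), it suffices to check this for $Z_1=Z_2=T$. By (Deg), the trace along an isomorphism is inverse to pullback. So by (Fon), the trace of a fold map is symmetric in its arguments. The double fold therefore has trace $\alpha s_1+\alpha s_2$ for some endomorphism $\alpha$ of $F(T)$, and the triple fold has trace $\alpha^2s_1+\alpha^2s_2+\alpha s_3$. Symmetry gives $\alpha^2=\alpha$. Then (Deg) gives $2\alpha=2$ and $3\alpha=3$, so $\alpha=1$.

### Zero-cycles

For $Y$ of finite type over a field $K$, let $\mathcal Z_0(Y)$ be the free $\Lambda$-module on the closed points of $Y$. A finite closed subscheme $Z$ has a class $[Z]=\sum_z \operatorname{length}(\mathcal O_{Z,z})\,z$. There are pushforwards along all $K$-morphisms $u$ and pullbacks along fps maps $f$:
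$$u_*y=[k(y):k(u(y))]\,u(y),\qquad f^!z=[f^{-1}(z)].$$
Both are functorial, they commute in cartesian squares, and $f_*f^!=d$ if $f$ has constant degree $d$ [Fu, §§1.4–1.7]. For a field extension $L/K$, the map $\mathcal Z_0(Y)\to\mathcal Z_0(Y_L)$, $z\mapsto[z_L]$, is injective and compatible with these operations and with the classes $[Z]$.

## 3. Traces depend only on cycles

A *span* from $T$ to $X\in\mathrm{Sch}_S$ is a diagram of $S$-schemes
$$\gamma=\bigl(T\xleftarrow{\,f\,}Z\xrightarrow{\,g\,}X\bigr)$$
with $f$ fps. It acts on a presheaf with traces by $\gamma^*=\mathrm{Tr}_f\,g^*:F(X)\to F(T)$.

For a field-valued point $t:\operatorname{Spec}K\to T$, let $\gamma_t\in \mathcal Z_0(X_K)$ be the pushforward of $[Z\times_T\operatorname{Spec}K]$. If $T$ is integral, write $[\gamma]$ for this cycle at the generic point.

**Definition.** A presheaf with traces $F$ is *good* if, for every $V\in\mathcal V$ and $X\in\mathrm{Sch}_S$, and all spans $\gamma,\delta$ from $\operatorname{Spec}V$ to $X$,
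$$[\gamma]=[\delta]\quad\Longrightarrow\quad\gamma^*=\delta^*:F(X)\to F(V).$$

Goodness passes to objectwise quotients in the category of presheaves with traces. This is what will allow us to iterate.

**Lemma 1.** *Under the hypotheses of the Theorem, $F$ is good.*

*Proof.* Let $V\in\mathcal V$, let $K=\operatorname{Frac}V$, and let $L$ be the perfect closure of $K$. The map $F(V)\to F(K)$ is injective by (G1). The map $F(K)\to F(L)$ is injective by (Deg), since $L$ is a filtered union of finite extensions of degree prime to $l$.

By (CdB), it therefore suffices to prove the following. If $\gamma=(\operatorname{Spec}L\leftarrow Z\xrightarrow{g}X)$ is a span with $[\gamma]=\sum n_z z$, then
$$\gamma^*s=\sum_z n_z\mathrm{Tr}_{k(z)/L}(s|_z)\qquad\text{for all } s\in F(X).$$
By (1), we may assume that $Z$ has a single point, with image $z\in X_L$. Since $k(z)/L$ is separable, the map $Z_{\rm red}\to z$ extends to an $L$-morphism $r:Z\to z$. This map is fps of degree $\dim_L\mathcal O(Z)/[k(z):L]=n_z$.

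The sections $g^*s$ and $r^*(s|_z)$ agree on $Z_{\rm red}$, so they are equal by (N). By (Fon) and (Deg),
$$\gamma^*s=\mathrm{Tr}_{k(z)/L}\mathrm{Tr}_r\,r^*(s|_z)=n_z\mathrm{Tr}_{k(z)/L}(s|_z).\qquad\blacksquare$$

**Lemma 2.** *Let $\gamma,\delta$ be spans from an integral scheme $T$ to $X$ with $[\gamma]=[\delta]$. Then $\gamma_t=\delta_t$ for every field-valued point $t$ of $T$.*

*Proof.* Cycles commute with field extension. So we may assume that $T=\operatorname{Spec}A$ is local and that $t$ is its closed point. Let $k$ be the residue field and $K=\operatorname{Frac}A$.

By (D), both spans factor through a closed subscheme $\operatorname{Spec}B\subset X_A$ that is finite over $A$. Their middle terms are the spectra of $B$-algebras $M$ and $M'$, free of finite rank over $A$.

The coefficient of a point $x$ in $[\gamma]$ is the multiplicity of $k(x)$ as a composition factor of the $B_K$-module $M_K$. Thus $M_K$ and $M'_K$ have the same composition factors. Hence each $b\in B$ has the same characteristic polynomial on $M$ and $M'$, and therefore on $M_k$ and $M'_k$.

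Given a point $x$ of the artinian ring $B_k$, choose $b\in B$ lifting the idempotent supported at $x$. The multiplicity of the root $1$ in its characteristic polynomial on $M_k$ is $[k(x):k]$ times the coefficient of $x$ in $\gamma_t$. The same holds for $M'_k$ and $\delta_t$, so the coefficients agree. $\blacksquare$

## 4. A contractible Čech complex

Fix $V\in\mathcal V$, with fraction field $K$. Call a closed point $z\in X_K$ *bounded* if its reduced closure $\bar z\subset X_V$ is finite over $V$. In that case $\bar z$ is fps over $V$ by (C), so it defines a span from $\operatorname{Spec}V$ to $X$ with cycle $z$.

Let $c_V(X)\subset\mathcal Z_0(X_K)$ be the free $\Lambda$-module on the bounded points. By (D), a point of $X_K$ is bounded as soon as it lies in the image of a $V$-morphism from a finite $V$-scheme to $X_V$. Consequently:

- $c_V(X)$ contains the cycle of every span from $\operatorname{Spec}V$ to $X$;
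- $c_V$ is stable under all pushforwards $u_*$ and all fps pullbacks $f^!$.

**Lemma 3.** *Let $\{U_i\to X\}$ be an ldh cover. Put $Y=\bigsqcup U_i$, and let $Y_n$ be the $(n+1)$-fold fibre power of $Y$ over $X$, with $Y_{-1}=X$. Then the augmented Čech complex*
$$\cdots\to c_V(Y_1)\to c_V(Y_0)\to c_V(X)\to0$$
*is contractible.*

*Proof.* We first claim that each bounded point $z\in X_K$ has a bounded preimage $y\in Y_K$ with $[k(y):k(z)]$ prime to $l$. This property is stable under composition of covers, so we need only check the generating families.

*Étale families.* The ring $\mathcal O(\bar z)$ is a domain finite over $V$, so it is henselian local. Hence $\bar z\to X$ lifts to $Y$. The image of $z$ under this lift is a bounded preimage of degree one.

*Proper families and fps maps.* There is a preimage $y$ of $z$ of degree prime to $l$. For a completely decomposed family, there is one of degree one. For an fps map, the degree of the map at $z$ is an integer combination of the degrees $[k(y):k(z)]$, so one of them is prime to $l$.

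To see that $y$ is bounded, let $W$ be the integral closure of $V$ in $k(y)$. It is a valuation ring containing $\mathcal O(\bar z)$. Since $Y\to X$ is proper, $y$ extends to a map $\operatorname{Spec}W\to Y_V$. This map lands in an affine open of $Y_V$. It therefore factors through a finitely generated, hence finite, $V$-subalgebra of $W$. So $y$ is bounded, and the claim is proved.

For each bounded $z$, choose such a preimage $y_z$ and put $d_z=[k(y_z):k(z)]\in\Lambda^\times$. For $n\ge-1$ and a bounded point $w\in (Y_n)_K$ lying over $z$, define
$$h(w)=d_z^{-1}\,[\,y_z\times_z w\,]\in\mathcal Z_0\bigl((Y_{n+1})_K\bigr).$$
This cycle is supported on the finite $V$-scheme $\bar y_z\times_{\bar z}\bar w$, so it lies in $c_V(Y_{n+1})$.

Let $\partial_i$ be pushforward along the projection omitting the $i$-th factor, counting from $0$. The map $y_z\times_z w\to w$ is fps of degree $d_z$, so $\partial_0h=\mathrm{id}$. Pushforward commutes with pullback along $y_z\to z$, so $\partial_{i+1}h=h\partial_i$. For $\partial=\sum(-1)^i\partial_i$, this gives $\partial h+h\partial=\mathrm{id}$. $\blacksquare$

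## 5. The resolution

For a presheaf $F$, define
$$E(F)(X)=\prod_{V\in\mathcal V}\operatorname{Hom}_\Lambda\bigl(c_V(X),F(V)\bigr).$$
Pullback along $u$ is precomposition with $u_*$. The trace along an fps map $f$ is precomposition with $f^!$. The identities for zero-cycles in §2 show that $E(F)$ is a presheaf with traces.

**Proposition 4.** *Let $F$ be a good presheaf with traces.*

1. *For both the cdh and the ldh topology, $E(F)$ is a sheaf with no higher cohomology on any object.*
2. *$E(F)$ is good.*
3. *There is a morphism of presheaves with traces $\iota:F\to E(F)$ whose kernel is cdh-locally zero.*

*Proof of 1.* Additive functors and products preserve contractibility. By Lemma 3, the augmented Čech complex of $E(F)$ is therefore exact for every ldh cover, and in particular for every cdh cover. Apply (B).

*Proof of 2.* Let $W\in\mathcal V$, and let $\gamma,\delta$ be spans from $\operatorname{Spec}W$ to $X$ with $[\gamma]=[\delta]$. Write $W$ as the filtered union of its finitely generated subalgebras over an affine open of $S$. Both spans descend to the spectrum $T\in\mathrm{Sch}_S$ of one of these domains; we keep their names. Their cycles at the generic point of $T$ agree, because field extension is injective on cycles.

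Write $\gamma=(T\xleftarrow{f}Z\xrightarrow{g}X)$. On the factor of $E(F)$ indexed by $V$, the operator $\gamma^*$ is precomposition with
$$g_*f^!:c_V(T)\to c_V(X).$$
Let $K=\operatorname{Frac}V$. For a closed point $t\in T_K$, the cycle $g_*f^!t$ is the pushforward of $\gamma_t$ along $X_{k(t)}\to X_K$. The same description holds for $\delta$, and $\gamma_t=\delta_t$ by Lemma 2. Thus $\gamma^*=\delta^*$ as maps $E(F)(X)\to E(F)(T)$. Now pull back to $W$.

*Proof of 3.* For $V\in\mathcal V$, define a bilinear pairing $F(X)\times c_V(X)\to F(V)$ by setting, for each bounded point $z$,
$$\langle s,z\rangle=\mathrm{Tr}_{\bar z/V}(s|_{\bar z}).$$
For every span $\gamma$ from $\operatorname{Spec}V$ to $X$, we have
$$\gamma^*s=\langle s,[\gamma]\rangle.\tag{2}$$
Indeed, write $[\gamma]=\sum n_zz$. The disjoint union of $n_z$ copies of each $\bar z$ is a span with the same cycle, so (2) follows from goodness and (1).

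Put $\iota(s)=(\langle s,-\rangle)_{V\in\mathcal V}$. We apply (2) three times.

- *Pullbacks.* Let $u:Y\to X$ be a morphism and $y$ a bounded point of $Y_K$. The span $\operatorname{Spec}V\leftarrow\bar y\to X$ has cycle $u_*y$. Hence $\langle u^*s,y\rangle=\langle s,u_*y\rangle$.

- *Traces.* Let $f:Y\to X$ be fps, let $s\in F(Y)$, and let $z$ be a bounded point of $X_K$. By (CdB) and (Fon), $\langle\mathrm{Tr}_fs,z\rangle=\gamma^*s$ for the span $\gamma=(\operatorname{Spec}V\leftarrow Y\times_X\bar z\to Y)$. Its cycle is $f^!z$. Hence $\langle \mathrm{Tr}_fs,z\rangle=\langle s,f^!z\rangle$.

- *Kernel.* An $S$-morphism $\operatorname{Spec}V\to X$ is a span whose left leg is the identity. So if $\iota(s)=0$, then $s$ pulls back to zero along every such morphism with $V\in\mathcal V$. By (A), $s$ is cdh-locally zero. $\blacksquare$

**Proof of the Theorem.** Put $F^0=F$, which is good by Lemma 1. Given a good $F^n$, put
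$$E^n=E(F^n),\qquad F^{n+1}=\operatorname{coker}(\iota:F^n\to E^n),$$
with the cokernel taken objectwise. Then $F^{n+1}$ is a presheaf with traces by Proposition 4(3). It is good because it is a quotient of $E^n$, which is good by Proposition 4(2).

By Proposition 4(3), the resulting complex
$$0\to F\to E^0\to E^1\to E^2\to\cdots$$
becomes exact after cdh sheafification, and hence also after ldh sheafification. By Proposition 4(1), $E^\bullet$ is an acyclic resolution of $F_{\rm cdh}$ in the cdh topology and of $F_{l\rm dh}$ in the ldh topology. Therefore
$$H^n_{\rm cdh}(X,F_{\rm cdh})=H^n\bigl(E^\bullet(X)\bigr)=H^n_{l\rm dh}(X,F_{l\rm dh}).$$
The change-of-topology map is natural in complexes of sheaves, and on $E^\bullet$ it is induced by the identity of $E^\bullet(X)$. So the displayed isomorphism is the canonical one. Finally, $E^\bullet$ is a complex of presheaves with traces, so its cohomology presheaves have traces. $\blacksquare$

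## 6. Two remarks

**The role of (G1).** Kelly describes (G1) as "a little mysterious". Here (G1), (N) and the invertibility of $l$ are used only in Lemma 1, to show that a trace over a valuation ring depends only on the generic zero-cycle. The conclusion of the Theorem holds for every good presheaf with traces.

**Dropping (G2) is a real gain.** Take $S=\operatorname{Spec}\mathbb F_p[[t]]$ with $p\ne l$. Let $F(X)$ be the module of locally constant functions $X\to\Lambda$ that vanish on $X[1/t]$. Define traces by sending the indicator function of an open and closed subscheme to its degree function. This presheaf is invariant under universal homeomorphisms. For an hvr $V$, we have $F(V)=\Lambda$ if $t=0$ in $V$, and $F(V)=0$ otherwise. So (G1) holds, while (G2) fails for $V=\mathbb F_p[[t]]$.
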